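\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\qd}{{[1]}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Deftau}{\mathfrak{D}_\tau}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\title{Wannier--Stark operators with large gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the localization problem for the $\delta'$ Wannier--Stark ladder of Avron, Exner, and Last at every nonzero coupling. For all electric fields outside a set of Hausdorff dimension zero, the spectrum is pure point and dynamical localization holds. For a dense $G_\delta$ set of fields, however, the spectrum is purely singular continuous. Both results are proved for periodic Sturm--Liouville operators with measure-valued coefficients whose spectral gaps grow fast enough. Besides $\delta'$ interactions, this class contains transmission conditions and superlattices with a discontinuous effective mass.
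\end{abstract}

\maketitle

\section{Introduction}

Wannier--Stark operators
\begin{equation}
 -\frac{d^2}{dx^2}+q(x)-Fx
\end{equation}
with a periodic potential $q$ are the basic model for an electron in a crystal exposed to a constant electric field $F\neq0$. The field tilts the band structure, and the electron can escape to infinity only by tunneling through infinitely many gaps. For smooth $q$ the gaps close rapidly and the spectrum is purely absolutely continuous \cite{bcd}. Ao \cite{ao} predicted (see also \cite{ade}) that gaps of growing length should instead produce point spectrum, at least for typical fields. The borderline case is the Kronig--Penney model, for which we refer to Frank and Larson \cite{fl}. The standard example with growing gaps is the $\delta'$ Wannier--Stark ladder
\begin{equation}\label{eq:ladder}
 -f''-Fxf, \qquad f'(n+)=f'(n-), \quad f(n+)-f(n-)=\beta f'(n), \quad n\in\Z,
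\end{equation}
with real $\beta\neq0$, introduced in 1994 by Avron, Exner, and Last \cite{ael}.

That \eqref{eq:ladder} has no absolutely continuous spectrum was shown in \cite{ael}, by Exner \cite{ex}, and by Maioli and Sacchetti \cite{ms}. However, the trace class methods behind these results cannot separate point spectrum from singular continuous spectrum. The strongest result on this question known to us is due to Asch, Duclos, and Exner \cite{ade}. They obtained pure point spectrum for resonant fields, that is, rational multiples of $\pi^2$, and, by a perturbative KAM scheme, for a large set of non-resonant fields. To our knowledge it has remained open whether the spectrum is pure point for almost every field at a given coupling, and whether singular continuous spectrum occurs at all.

We answer both questions affirmatively, for every $\beta\neq0$. If $F$ lies outside a set of Hausdorff dimension zero, then the spectrum is pure point, the eigenfunctions decay faster than any power, and dynamical localization holds (Theorem~\ref{thm:pp}). The exceptional set cannot be removed, since for a dense $G_\delta$ set of fields the spectrum is purely singular continuous (Theorem~\ref{thm:sc}). Moreover, for every $F\neq0$ the spectral measure is concentrated on a set of Hausdorff dimension zero (Theorem~\ref{thm:dim}). We do not obtain an arithmetic description of the exceptional fields.

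Our starting point is the idea of Eckhardt and Teschl \cite{et} to regard a $\delta'$ interaction as a point mass of the coefficient $\varsigma$ in the expression
\begin{equation}\label{eq:tau}
 \tau f=\frac{d}{d\varrho}\left(-\frac{df}{d\varsigma}+\int f\,d\chi\right).
\end{equation}
The Lagrange identity and singular Weyl--Titchmarsh--Kodaira theory then hold regardless of the strength of the interaction, and these tools will replace perturbation theory entirely. Accordingly, the three theorems are proved for periodic measures $\varrho$, $\varsigma$, $\chi$ under a condition on the field-free spectrum: it must have sufficiently many gaps whose length at height $\lam$ is large compared with $\lam^{1/4}(\log\lam)^{1/2}$. This condition holds whenever $\varsigma$ has a point mass, and also for transmission conditions and discontinuous effective masses (Theorem~\ref{thm:gaps}). Since the $n$-th gap lies at a height of order $n^2$, we confirm Ao's prediction for gap lengths growing like $n^\alpha$ with $\alpha>1/2$. The range $0<\alpha\le1/2$ is not covered.

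The proof uses the large gaps as barriers, by means of an estimate of Combes--Thomas type \cite{ct}. Barriers were used to exclude absolutely continuous spectrum by Simon and Spencer \cite{ss}, and to obtain point spectrum for almost every boundary condition by Kirsch, Molchanov, and Pastur \cite{kmp}. Here there is no boundary condition to average over. Instead we use that the energy levels of distant regions move at different speeds as $F$ varies. This allows us to eliminate double resonances, a strategy which goes back to Fr\"ohlich, Martinelli, Scoppola, and Spencer \cite{fmss} and, with a frequency as the parameter, to Bourgain and Goldstein \cite{bg}.

The coexistence of typical localization with generic singular continuous spectrum is known for rank one perturbations from the work of Gordon \cite{go}, del Rio, Makarov, and Simon \cite{dms}, and del Rio, Jitomirskaya, Last, and Simon \cite{djls}. Those results do not apply to a change of the field, which is an unbounded perturbation of infinite rank. We show instead that the Pr\"ufer angle at a fixed point cannot increase along a continuous curve of eigenvalues, while the presence of infinitely many bands forces it to increase. Hence no such curve exists, and Baire's theorem applies.

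\section{Notation}

Let $\varrho$, $\varsigma$, $\chi$ be locally finite real Borel measures on $\R$ satisfying Hypothesis~\ref{hyp:coef} below. Following \cite[Section~3]{et}, we write $\Deftau$ for the set of left-continuous functions $f$ which admit a left-continuous quasi-derivative $f^\qd$ and a locally integrable function $\tau f$ with
\begin{equation}\label{eq:system}
 df=f^\qd d\varsigma, \qquad df^\qd=f\,d\chi-\tau f\,d\varrho.
\end{equation}
The Wronskian $W(f,g)=fg^\qd-f^\qd g$ obeys the Lagrange identity \cite[Proposition~3.2]{et}
\begin{equation}\label{eq:lagrange}
 dW(f,g)=(g\,\tau f-f\,\tau g)\,d\varrho.
\end{equation}
The expression $\tau-Fx$ is again of the form \eqref{eq:tau}. Initial value problems for
\begin{equation}\label{eq:stark}
 \tau u=(E+Fx)u
\end{equation}
are uniquely solvable \cite[Theorem~3.1]{et}, and the transfer matrices have determinant one. By Gronwall's lemma \cite[Lemma~A.1]{et}, solutions depend continuously on the initial data and on the coefficient measures in total variation, locally uniformly in $x$.

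The norm of $L^2(J;\varrho)$ is denoted by $\|\cdot\|_J$, with the subscript omitted if $J=\R$. We set $\jx=1+|x|$. The letters $c$ and $C$ stand for positive constants which may change from line to line. A point is called massless if it is not a point mass of $\varsigma$ or $\chi$.

\section{Wannier--Stark operators with measure-valued coefficients}

We work under the following standing assumptions.

\begin{hypothesis}\label{hyp:coef}
The measures $\varrho$, $\varsigma$, $\chi$ are real, locally finite and $1$-periodic. Moreover:
\begin{enumerate}
\item $d\varrho=r\,dx$, where $r$ is positive, bounded and bounded away from zero.
\item The positive part $\varsigma_+$ dominates a positive multiple of Lebesgue measure, and the negative part $\varsigma_-$ consists of finitely many point masses per period.
\item No point is a point mass of both $\varsigma$ and $\chi$.
\end{enumerate}
\end{hypothesis}

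The ladder \eqref{eq:ladder} corresponds to $r=1$, $\chi=0$ and $\varsigma=dx+\beta\sum_n\delta_n$. A translation changes $Fx$ only by a constant, so we may and will assume that the integers are massless.

\begin{lemma}\label{lem:local}
There is an $h_0\in(0,1]$ such that
\begin{equation}\label{eq:local}
 \sup_J\big(|f|+|f^\qd|\big)\le C\big(h^{-3/2}\|f\|_J+h^{1/2}\|\tau f\|_J\big)
\end{equation}
for all $f\in\Deftau$ and all intervals $J$ of length $h\le h_0$. If $J$ is any interval of length at least one and $\kappa\ge1$, then
\begin{align}
 \sup_J\big(|f|+|f^\qd|\big)&\le C\big(\|f\|_J+\|\tau f\|_J\big),\label{eq:sup}\\
 \|f^\qd\|_J&\le C\big(\kappa\|f\|_J+\kappa^{-1}\|\tau f\|_J\big).\label{eq:interp}
\end{align}
\end{lemma}

\begin{proof}
By periodicity and compactness we can choose $h_0$ such that every interval $J$ of length $h\le h_0$ contains at most one point mass of $\varsigma_-$ and satisfies $|\varsigma|(J)\,|\chi|(J)\le1/4$. It suffices to consider real $f$. With $A=\sup_J|f^\qd|$, the first equation in \eqref{eq:system} gives
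\[
 \sup_J|f|\le Ch^{-1/2}\|f\|_J+|\varsigma|(J)A,
\]
so we only have to estimate $A$. By the second equation, the oscillation of $f^\qd$ on $J$ is at most
\[
 A/4+C\big(h^{-1/2}\|f\|_J+h^{1/2}\|\tau f\|_J\big).
\]
If the second summand is at least $A/4$, we are done. Otherwise $f^\qd$ has constant sign on $J$ and $|f^\qd|\ge A/2$. On an open subinterval of length $h/2$ without negative mass we then have $|f(x)-f(y)|\ge cA|x-y|$. Hence $\|f\|_J\ge cAh^{3/2}$, which proves \eqref{eq:local}.

Taking $h=h_0$ gives \eqref{eq:sup}. For \eqref{eq:interp}, divide $J$ into intervals with lengths between $h_0/(2\kappa)$ and $h_0/\kappa$, apply \eqref{eq:local} on each, and sum the squared norms.
\end{proof}

\begin{theorem}
For every $F\in\R$ the expression $\tau-Fx$ is in the limit-point case at $\pm\infty$ and hence defines a self-adjoint operator $H_F$ in $L^2(\R;\varrho)$. The operator $H_0$ is bounded from below.
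\end{theorem}

\begin{proof}
Let $u$, $v$ solve \eqref{eq:stark} with $E=0$ and $W(u,v)=1$. Integrating the Wronskian over $J=[n,n+1]$ and using \eqref{eq:interp} with $\kappa^2=\langle n\rangle$, we find $\|u\|_J\|v\|_J\ge c\langle n\rangle^{-1/2}$. So $u$ and $v$ cannot both be square integrable near either endpoint. By \cite[Theorems~5.2 and~6.2]{et}, the maximal operator $H_F$ is self-adjoint and the compactly supported functions in its domain form a core.

For such a function $f$, integration by parts gives
\[
 \langle H_0f,f\rangle=\int|f^\qd|^2d\varsigma+\int|f|^2d\chi
 \ge\int|f^\qd|^2d\varsigma_+-C_0\sum_{n\in\Z}\sup_{(n,n+1)}|f|^2.
\]
Here we used that $f^\qd(x)\varsigma(\{x\})=f(x+)-f(x)$ at the negative point masses. Remove a periodic set, finite in each period and containing $\Z$ and these point masses, such that each remaining open interval $J$ has $\varsigma(J)\le1/(2C_0)$. Then
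\[
 \sup_J|f|^2\le C\|f\|_J^2+C_0^{-1}\int_J|f^\qd|^2d\varsigma_+
\]
by the Cauchy--Schwarz inequality. Since $f$ is left-continuous, the removed points do not affect the suprema, and we obtain $\langle H_0f,f\rangle\ge-C\|f\|^2$.
\end{proof}

The reflection $x\mapsto-x$ reverses the field and preserves both Hypothesis~\ref{hyp:coef} and $\sigma(H_0)$. It is therefore enough to treat parameters $(E,F)$ in $\Omega=\R\times(0,\infty)$.

For $-\infty\le a<b<\infty$ let $H_F^{a,b}$ be the realization of $\tau-Fx$ on $(a,b)$ with Dirichlet conditions at the finite endpoints. These endpoints will always be massless. If $a$ is finite, the spectrum is discrete by \cite[Corollary~8.2]{et}.

\begin{proposition}\label{prop:tempered}
Let $F>0$. The operators $H_F^{-\infty,b}$ have discrete spectrum. For every $E\in\R$ there is a real solution $\phi=\phi_{E,F}$ of \eqref{eq:stark}, unique up to sign, with $\|\phi\|_{(-\infty,0)}=1$. The spectral measure of $H_F$ is concentrated on the set of those $E$ for which
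\begin{equation}\label{eq:tempered}
 \|\phi_{E,F}\|_{(-\infty,x)}=O(x^2), \qquad x\to\infty.
\end{equation}
\end{proposition}\begin{proof}
On functions with compact support in $(-\infty,b)$, the expression $\tau-Fx$ is bounded from below by $\inf\sigma(H_0)-Fb$. As the deficiency indices are finite, the essential spectrum of $H_F^{-\infty,b}$ obeys the same bound. It does not depend on $b$ by \cite[Theorem~8.5]{et}, so it is empty.

According to \cite[Theorem~9.6]{et}, this implies the existence of a non-trivial real entire solution $\tilde\phi_E$ which is square integrable near $-\infty$. Normalizing it gives $\phi$, and uniqueness follows from the limit-point property. By \cite[Theorem~10.3 and Lemma~10.6]{et}, $H_F$ is unitarily equivalent to multiplication by $E$ in $L^2(\R;\mu)$ for a scalar measure $\mu$, and its Green function satisfies
\[
 \int_\R\frac{\tilde\phi_E(x)^2}{1+E^2}\,d\mu(E)=\|G_\I(x,\cdot\,)\|^2.
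\]
The right-hand side is at most $C\jx^2$, because \eqref{eq:sup} gives $|(H_F-\I)^{-1}f(x)|\le C\jx\|f\|$. Integrating against $\jx^{-4}d\varrho$, we see that $\jx^{-2}\tilde\phi_E$ is square integrable for $\mu$-almost all $E$.
\end{proof}

We call $E$ \emph{tempered} if \eqref{eq:tempered} holds. Note that $E$ is an eigenvalue of $H_F$ precisely when $\|\phi_{E,F}\|$ is finite.

\section{Gaps and barriers}

Solutions of \eqref{eq:stark} are small deep inside any region where the local energy $E+Fx$ lies in a gap of $H_0$.

\begin{lemma}\label{lem:barrier}
There is a $c_0\in(0,1]$ with the following property. Suppose that $\lam\in\R$ and $\dist(\lam,\sigma(H_0))\ge g>0$, and set
\[
 \kappa=\sqrt{1+|\lam|+g}, \qquad \gamma=c_0\min(1,g/\kappa).
\]
If $\ell\ge1$ and $|E+Fx-\lam|\le g/2$ on $J=[y-\ell,y+\ell]$, then every real solution of \eqref{eq:stark} satisfies
\[
 \|u\|_{[y-1,y+1]}\le2\E^{-\gamma(\ell-1)}\|u\|_J.
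\]
\end{lemma}

\begin{proof}
Let $w(x)=\E^{\gamma(\ell-|x-y|)}$, and let $\eta=w-1$ on $J$ and $\eta=0$ elsewhere. The function $v=(H_0-\lam)^{-1}(\eta u)$ satisfies $g\|v\|\le\|\eta u\|$ and $g\|\tau v\|\le\kappa^2\|\eta u\|$. On $J$ we have $|\tau u|\le\kappa^2|u|$, and $w$ varies by a bounded factor on intervals of length two. Therefore \eqref{eq:interp} yields
\[
 g\|v^\qd\|\le C\kappa\|\eta u\|, \qquad \|wu^\qd\|_J\le C\kappa\|wu\|_J.
\]
Now multiply the Lagrange identity for $u$ and $v$ by $\eta$ and integrate by parts. Since $|\eta'|=\gamma w$ on $J$, this gives
\begin{align*}
 \|\eta u\|^2&=\int_J(E+Fx-\lam)\,\eta uv\,d\varrho+\int_J\eta'\,W(u,v)\,dx\\
 &\le\frac12\|\eta u\|^2+C\frac{\gamma\kappa}{g}\|wu\|_J\|\eta u\|.
\end{align*}
For small $c_0$ we conclude $\|\eta u\|\le\frac12\|wu\|_J$, and hence $\|wu\|_J\le2\|u\|_J$.
\end{proof}

We first apply this to the gap below the spectrum.

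\begin{corollary}\label{cor:left}
Uniformly for $(E,F)$ in compact subsets of $\Omega$ we have
\begin{equation}\label{eq:left}
 \|\phi_{E,F}\|_{(-\infty,y)}\le C\E^{-c|y|}, \qquad y\le0.
\end{equation}
The sign of $\phi$ can be chosen such that, for every $b\in\R$, the vector $(\phi(b),\phi^\qd(b))$ and the function $\jx\phi\in L^2((-\infty,b);\varrho)$ depend continuously on $(E,F)\in\Omega$.
\end{corollary}

\begin{proof}
For large negative $y$, Lemma~\ref{lem:barrier} applies with $\lam=Fy$, $g=|\lam|/2$ and $\ell=|y|/8$, and then $\gamma=c_0$. Summing over unit intervals gives \eqref{eq:left}.

If $(E_k,F_k)\to(E,F)$, then the initial data of $\phi_{E_k,F_k}$ at zero are bounded by \eqref{eq:sup}. Along any subsequence for which they converge, the solutions converge locally uniformly, and by \eqref{eq:left} also in the weighted norms of the claim. The limit is therefore $\pm\phi_{E,F}$. Thus $\phi$ is continuous up to sign, and the sign can be fixed because $\Omega$ is simply connected.
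\end{proof}

To the right, barriers have to come from gaps at high energies. The next assumption is in force up to the end of Section~\ref{sec:sc}.

\begin{hypothesis}\label{hyp:gaps}
There are intervals $(\lam_j-g_j,\lam_j+g_j)$ with $g_j>0$, disjoint from $\sigma(H_0)$, such that
\[
 \lam_j\to\infty, \qquad \log\lam_{j+1}=O(\log\lam_j), \qquad \frac{g_j^2}{\sqrt{\lam_j}\,\log\lam_j}\to\infty.
\]
\end{hypothesis}

After shrinking the intervals and passing to a subsequence, we may assume that
\begin{equation}\label{eq:scales}
 \lam_j\ge2, \qquad g_j\le\sqrt{\lam_j}, \qquad \lam_j^2\le\lam_{j+1}\le\lam_j^C.
\end{equation}
A sequence is called \emph{negligible} if it is $O(\lam_j^{-N})$ for every $N$. By \eqref{eq:scales}, this property survives index shifts, taking positive powers, and multiplication by powers of $\lam_{j+k}$ for fixed $k$. Negligible sequences are summable.

Fix an integer $K\ge2$, on which constants may depend from now on, and put $X_j=2K\lam_j$. A massless point $y$ is a \emph{barrier of level $j$} for $F$ if $|Fy-\lam_j|\le1$. For large $j$, all fields in a subinterval of $[1/K,K]$ of length at most $\lam_j^{-2}$ have a common barrier of level $j$.

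\begin{corollary}\label{cor:right}
There is a positive, non-increasing, negligible sequence $\eps_j$ with the following property. If $j$ is large, $|E|\le K$, $F\in[1/K,K]$, and $y$ is a barrier of level $j$ for $F$, then $X_{j-1}+1\le y\le X_j$ and
\[
 |\phi(y)|\le\eps_j^2\,\|\phi\|_{(-\infty,X_j)}.
\]
\end{corollary}

\begin{proof}
Let $\ell=g_j/(4K)$. For large $j$, the interval $[y-\ell,y+\ell]$ lies in $[X_{j-1}+1,X_j]$ by \eqref{eq:scales}, and on it $|E+Fx-\lam_j|\le K+1+g_j/4\le g_j/2$. Lemma~\ref{lem:barrier} and \eqref{eq:sup} give the estimate with $C\lam_j\exp(-cg_j^2/\sqrt{\lam_j})$ in place of $\eps_j^2$. This sequence is negligible, and so is its least non-increasing majorant.
\end{proof}

\section{Eigenvalue curves}

In this section $b\ge1$, and either $a=-\infty$ or $0\le a\le b-1$. Let $u=\phi_{E,F}$ in the first case. In the second case let $u$ be the solution of \eqref{eq:stark} with $u(a)=0$ and $u^\qd(a)=1$. We write
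\[
 u(b)=R\sin\theta_{a,b}, \qquad u^\qd(b)=R\cos\theta_{a,b}
\]
with continuous functions $R>0$ and $\theta_{a,b}$ on $\Omega$. Then $E\in\sigma(H_F^{a,b})$ if and only if $\theta_{a,b}(E,F)\in\pi\Z$.

\begin{lemma}\label{lem:deriv}
The function $\theta_{a,b}$ is continuously differentiable with
\[
 \partial_E\theta_{a,b}=\frac{\|u\|^2_{(a,b)}}{R^2}>0, \qquad \partial_F\theta_{a,b}=\xi_{a,b}\,\partial_E\theta_{a,b}, \qquad\text{where}\quad \xi_{a,b}=\frac{\int_a^bxu^2d\varrho}{\int_a^bu^2d\varrho}.
\]
\end{lemma}

\begin{proof}
For two pairs of parameters, \eqref{eq:lagrange} gives
\[
 R_1R_2\sin(\theta_1-\theta_2)=\int_a^b\big(E_1-E_2+(F_1-F_2)x\big)u_1u_2\,d\varrho.
\]
If $a=-\infty$, the boundary term there vanishes by \eqref{eq:left} and \eqref{eq:sup}. The claim follows from the continuity of $u$ in the parameters.
\end{proof}

Thus an eigenvalue moves with velocity equal to minus the center of mass of its eigenfunction. We need two consequences of this fact.

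\begin{lemma}\label{lem:level}
Suppose that $\theta_{a,b}(E_1,F_1)=\theta_{a,b}(E_2,F_2)$ and $F_1<F_2$. Then
\begin{equation}\label{eq:slope}
 -b\le\frac{E_2-E_1}{F_2-F_1}\le-a.
\end{equation}
If $a=-\infty$, then in addition
\begin{equation}\label{eq:mono}
 \theta_{-\infty,x}(E_2,F_2)\le\theta_{-\infty,x}(E_1,F_1)
\end{equation}
for all massless $x\in[1,b]$.
\end{lemma}

\begin{proof}
Since $\xi_{a,b}\le b$, the function $t\mapsto\theta_{a,b}(E-bt,F+t)$ is non-increasing. For $F\in[F_1,F_2]$, the common value of the two angles therefore lies between $\theta_{a,b}(E_1-b(F-F_1),F)$ and $\theta_{a,b}(E_2+b(F_2-F),F)$. So it is attained at exactly one point $(E(F),F)$. The implicit function theorem gives $E'=-\xi_{a,b}$, which proves \eqref{eq:slope}. If $a=-\infty$, then
\[
 \frac{d}{dF}\theta_{-\infty,x}(E(F),F)=(\xi_{-\infty,x}-\xi_{-\infty,b})\,\partial_E\theta_{-\infty,x}\le0,
\]
because adding mass to the right of $x$ moves the center of mass to the right.
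\end{proof}

\begin{lemma}\label{lem:count}
Let $b$ be large and let $I\subseteq[1/K,K]$ be an interval of length at most $1/b$. Then $\theta_{a,b}$ attains at most $Cb^3$ values from $\pi\Z$ on $[-K-1,K+1]\times I$.
\end{lemma}

\begin{proof}
By \eqref{eq:left} we have $|\xi_{a,b}|\le b$ on $[-K-2,K+2]\times I$ for large $b$. Fix $F_0\in I$. Differentiating along line segments, we get
\[
 \theta_{a,b}(E-1,F_0)\le\theta_{a,b}(E,F)\le\theta_{a,b}(E+1,F_0), \qquad |E|\le K+1,~F\in I.
\]
Hence it suffices to count the eigenvalues of $H_{F_0}^{a,b}$ in $[-K-2,K+2]$.

Let $u_k$ be corresponding orthonormal eigenfunctions. Each normalized linear combination $f$ of them has $\|(\tau-F_0x)f\|_{(a,b)}\le K+2$, and so $|f(x)|\le C\jx$ by \eqref{eq:sup}. Optimizing over the coefficients gives
\begin{equation}\label{eq:kernel}
 \sum_k|u_k(x)|^2\le C\jx^2.
\end{equation}
By \eqref{eq:left}, at least half of the mass of each $u_k$ lies in $(-b,b)$. Integrating \eqref{eq:kernel} over $(a,b)\cap(-b,b)$ finishes the proof.
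\end{proof}

The same argument proves \eqref{eq:kernel} for orthonormal eigenfunctions of $H_F$ itself with eigenvalues in $[-K,K]$.

\begin{lemma}\label{lem:quasi}
Let $|E|\le K$, $F\in[1/K,K]$ and $d=\dist(E,\sigma(H_F^{a,b}))$. With the convention $\phi(-\infty)=0$ we have
\[
 \min(d,1)\,\|\phi\|_{(a,b)}\le Cb\,\big(|\phi(a)|+|\phi(b)|\big).
\]
\end{lemma}

\begin{proof}
Assume $d>0$ and let $v=(H_F^{a,b}-E)^{-1}\phi$. The Lagrange identity gives
\[
 \|\phi\|_{(a,b)}^2=W(\phi,v)(a)-W(\phi,v)(b).
\]
The Wronskian vanishes at $-\infty$ by the limit-point property \cite[Lemma~5.6]{et}. At a finite endpoint it equals $\phi v^\qd$, and there \eqref{eq:sup} shows
\[
 |v^\qd|\le C\big(b\|v\|_{(a,b)}+\|\phi\|_{(a,b)}\big)\le\frac{Cb}{\min(d,1)}\|\phi\|_{(a,b)}. \qedhere
\]
\end{proof}

This is enough for our result on arbitrary fields.

\begin{theorem}\label{thm:dim}
Assume Hypotheses~\ref{hyp:coef} and~\ref{hyp:gaps}. For every $F\neq0$, the spectral measure of $H_F$ is concentrated on a set of Hausdorff dimension zero. In particular, $H_F$ has no absolutely continuous spectrum.
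\end{theorem}

\begin{proof}
Let $F\in[1/K,K]$ and choose barriers $y_j$ of level $j$. If $E\in[-K,K]$ is tempered, then Corollary~\ref{cor:right} and Lemma~\ref{lem:quasi} show that $E$ lies within $\eps_j$ of $\sigma(H_F^{-\infty,y_j})$ for all large $j$. By Lemma~\ref{lem:count}, this confines $E$ to a union of at most $CX_j^3$ intervals of length $2\eps_j$. Since $\sum_jX_j^3\eps_j^s$ converges for every $s>0$, the tempered energies in $[-K,K]$ form a set of dimension zero. Now let $K\to\infty$ and use Proposition~\ref{prop:tempered}.
\end{proof}

\section{Point spectrum}

Let $\mathcal{X}_j$ be the set of fields $F\in[1/K,K]$ for which there is an $E\in[-K,K]$ such that $\phi=\phi_{E,F}$ satisfies both
\begin{subequations}
\begin{align}
 \|\phi\|_{(-\infty,X_{j-1})}&\ge\eps_j\|\phi\|_{(-\infty,X_{j+3})},\label{eq:resa}\\
 \|\phi\|_{(X_{j+1},X_{j+2})}&\ge\eps_j\|\phi\|_{(-\infty,X_{j+3})}.\label{eq:resb}
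\end{align}
\end{subequations}

\begin{lemma}\label{lem:except}
The fields which belong to infinitely many of the sets $\mathcal{X}_j$ form a set of Hausdorff dimension zero.
\end{lemma}

\begin{proof}
For large $j$, divide $[1/K,K]$ into at most $K\lam_{j+3}^2$ intervals $I$ of length at most $\lam_{j+3}^{-2}$. For each $I$ choose common barriers $y$, $y'$, $y''$ of levels $j$, $j+1$, $j+3$. Then $y\ge X_{j-1}$, $y'-y\ge1$, and $(y',y'')$ contains $(X_{j+1},X_{j+2})$.

Let $F\in\mathcal{X}_j\cap I$ with associated energy $E$. Combining \eqref{eq:resa} and \eqref{eq:resb} with Corollary~\ref{cor:right} and Lemma~\ref{lem:quasi}, we find eigenvalues
\[
 E^-\in\sigma(H_F^{-\infty,y}), \qquad E^+\in\sigma(H_F^{y',y''})
\]
with $|E^\pm-E|\le d_j:=CX_{j+3}\eps_j<1$. Label $F$ by the interval $I$ and the two numbers $\theta_{-\infty,y}(E^-,F)$, $\theta_{y',y''}(E^+,F)\in\pi\Z$. By Lemma~\ref{lem:count} there are at most $C\lam_{j+3}^8$ labels.

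If $F_1<F_2$ have the same label, then \eqref{eq:slope} gives
\[
 (y'-y)(F_2-F_1)\le(E_2^--E_1^-)-(E_2^+-E_1^+)\le4d_j.
\]
Thus $\mathcal{X}_j$ is covered by $C\lam_{j+3}^8$ sets of diameter at most $4d_j$. As $d_j$ is negligible, $\sum_j\lam_{j+3}^8d_j^s$ converges for every $s>0$.
\end{proof}

\begin{theorem}\label{thm:pp}
Assume Hypotheses~\ref{hyp:coef} and~\ref{hyp:gaps}. For all $F\in\R$ outside a set of Hausdorff dimension zero, $H_F$ has pure point spectrum and its eigenfunctions decay faster than any power of $|x|$. Moreover, for these fields
\begin{equation}\label{eq:dyn}
 \sup_{t\in\R}\big\|\jx^N\E^{-\I tH_F}\mathbf{1}_B(H_F)f\big\|<\infty
\end{equation}
for every $N\in\N$, every bounded interval $B$ and every compactly supported $f\in L^2(\R;\varrho)$.
\end{theorem}

\begin{proof}
Exclude the union over all $K$ of the sets from Lemma~\ref{lem:except}. Given a remaining field $F>0$, take any $K$ with $F\in[1/K,K]$. There is a $j_0$ such that $F\notin\mathcal{X}_j$ for $j\ge j_0$.

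If $E\in[-K,K]$ is tempered, then the right-hand side of \eqref{eq:resa} is negligible, while the left-hand side is at least one. So \eqref{eq:resa} holds for all large $j$, and \eqref{eq:resb} must fail. Hence $\|\phi\|_{(X_{j+1},X_{j+2})}$ is negligible. Together with \eqref{eq:left}, this shows $\|\jx^N\phi\|<\infty$ for all $N$, and pointwise decay follows from \eqref{eq:sup}. Since $K$ can be arbitrarily large, every tempered energy is an eigenvalue. There are only countably many eigenvalues, so the spectrum is pure point by Proposition~\ref{prop:tempered}.

For \eqref{eq:dyn} we count eigenfunctions according to their location, as in \cite{djls}. Assume $B\subseteq[-K,K]$ and take $j_0$ large. For a normalized eigenfunction $u$ with eigenvalue in $B$, let $j(u)$ be the least $j\ge j_0$ with $\|u\|_{(-\infty,X_{j-1})}\ge\eps_j$. By monotonicity, \eqref{eq:resa} holds for all $j\ge j(u)$, and thus
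\[
 \|u\|_{(X_{j+1},X_{j+2})}\le\eps_j, \qquad j\ge j(u).
\]
This and \eqref{eq:left} have two consequences for the eigenfunctions with $j(u)=j$. First, $\|\jx^Nu\|\le C_NX_{j+1}^N$. Second, at least half of their mass lies in $(-X_{j+1},X_{j+1})$, so that there are at most $CX_{j+1}^3$ of them by \eqref{eq:kernel}. Moreover, if $j>j_0$ and $f$ is supported in $(-\infty,X_{j-2})$, the minimality of $j(u)$ gives $|\langle f,u\rangle|\le\eps_{j-1}\|f\|$. Since $\eps_{j-1}X_{j+1}^{N+3}$ is negligible,
\[
 \sum_u|\langle f,u\rangle|\,\|\jx^Nu\|<\infty,
\]
and this sum bounds the left-hand side of \eqref{eq:dyn}.
\end{proof}

\section{Singular continuous spectrum}\label{sec:sc}

We first show that a stronger field produces more rotation somewhere, no matter how the energy is adjusted. In this section $\theta_n$ stands for $\theta_{-\infty,n}$.

\begin{lemma}\label{lem:flow}
For all $E_1$, $E_2\in\R$ and $0<F_1<F_2$ there is an $n\in\N$ such that $\theta_n(E_2,F_2)>\theta_n(E_1,F_1)$.
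\end{lemma}

\begin{proof}
Let $\Phi(\alpha,E,F)$ be the angle at $x=1$ of the solution of \eqref{eq:stark} with initial data $(\sin\alpha,\cos\alpha)$ at $x=0$, chosen continuously on $\R^3$. Since the transfer matrix has determinant one, $\Phi$ increases with $\alpha$ and $\Phi-\alpha$ is $\pi$-periodic in $\alpha$. The computation in Lemma~\ref{lem:deriv} gives $0\le\partial_F\Phi\le\partial_E\Phi$. With the increasing function $\omega(\lam)=\Phi(0,\lam,0)$ we therefore have
\begin{equation}\label{eq:cell}
 \omega(E)-\pi\le\Phi(\alpha,E,F)-\alpha\le\omega(E+F)+\pi, \qquad F\ge0.
\end{equation}
The eigenvalues of $H_0^{0,1}$ are the points where $\omega\in\pi\Z$. Hence Lemma~\ref{lem:weyl} shows that $\omega(\lam)\ge c\sqrt\lam-C$ for $\lam\ge0$. The same kind of bound then holds for the increasing function
\[
 A(s)=\frac1s\int_0^s\omega(\lam)\,d\lam, \qquad s>0.
\]

By periodicity, $\theta_{n+1}(E,F)-\Phi(\theta_n(E,F),E+nF,F)$ lies in $2\pi\Z$, so it is constant on $\Omega$. In view of \eqref{eq:cell}, the differences $D_n=\theta_n(E_2,F_2)-\theta_n(E_1,F_1)$ satisfy
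\[
 D_{n+1}-D_n\ge\omega(E_2+nF_2)-\omega(E_1+(n+1)F_1)-2\pi.
\]
Choose $F_1<s_1<s_2<F_2$. For large $n$, the right-hand side is at least $\omega(s_2t)-\omega(s_1t)-2\pi$ for all $t\in[n,n+1]$. Integrating in $t$ and summing gives
\[
 D_n\ge n\big(A(s_2n)-A(s_1n)-2\pi\big)-C.
\]
Suppose that $D_n\le0$ for all $n$. Then $A(s_2n)-A(s_1n)$ is bounded. For fixed $\rho\in(1,s_2/s_1)$, monotonicity yields $A(\rho s)\le A(s)+C$ for all large $s$. This forces $A(s)=O(\log s)$, a contradiction.
\end{proof}

By \eqref{eq:mono}, the opposite inequality holds along the eigenvalue curves of truncated operators. The barriers allow us to transfer it to $H_F$.

\begin{proposition}\label{prop:nocurve}
Let $0<F_1<F_2$. There is no continuous function $E:[F_1,F_2]\to\R$ for which $\|\phi_{E(F),F}\|$ is bounded on $[F_1,F_2]$.
\end{proposition}

\begin{proof}
Suppose there is one, and choose $K$ such that all points $(E(F),F)$ lie in $[-K,K]\times[1/K,K]$. By Lemma~\ref{lem:flow} there is an $n\in\N$ such that the continuous function $\vartheta(F)=\theta_n(E(F),F)$ satisfies
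\[
 h:=\vartheta(F_2)-\vartheta(F_1)>0.
\]
Let $L$ be the maximum of $\partial_E\theta_n$ on $[-K-1,K+1]\times[1/K,K]$.

For large $j$, divide $[F_1,F_2]$ into at most $K\lam_j^2$ intervals $I$ of length at most $\lam_j^{-2}$, each with a common barrier $y>n$ of level $j$. By Corollary~\ref{cor:right} and Lemma~\ref{lem:quasi}, for every $F\in I$ the operator $H_F^{-\infty,y}$ has an eigenvalue $\tilde E(F)$ with
\[
 |\tilde E(F)-E(F)|\le CX_j\eps_j^2\le\eps_j<1.
\]
Label $F$ by $I$ and the number $\theta_{-\infty,y}(\tilde E(F),F)\in\pi\Z$. By Lemma~\ref{lem:count}, the number $P$ of labels is at most $C\lam_j^5$. If $F<F'$ have the same label, then \eqref{eq:mono} gives $\theta_n(\tilde E(F'),F')\le\theta_n(\tilde E(F),F)$, and hence
\begin{equation}\label{eq:almost}
 \vartheta(F')\le\vartheta(F)+2L\eps_j.
\end{equation}

On the other hand, the intermediate value theorem provides fields $G_0<G_1<\dots<G_P$ in $[F_1,F_2]$ with $\vartheta(G_k)=\vartheta(F_1)+kh/P$. Two of them share a label, so \eqref{eq:almost} implies
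\[
 h\le2LP\eps_j\le CL\lam_j^5\eps_j.
\]
Neither $h$ nor $L$ depends on $j$, and letting $j\to\infty$ contradicts $h>0$.
\end{proof}

\begin{theorem}\label{thm:sc}
Assume Hypotheses~\ref{hyp:coef} and~\ref{hyp:gaps}. The fields $F\neq0$ for which $H_F$ has purely singular continuous spectrum form a dense $G_\delta$ subset of $\R$.
\end{theorem}

\begin{proof}
For a compact rectangle $U\subset\Omega$ with rational corners and a rational number $M$, put
\[
 \Gamma(U,M)=\{(E,F)\in U\,|\,\|\phi_{E,F}\|^2\le M\}.
\]
This set is compact, since the norm is lower semicontinuous by Corollary~\ref{cor:left}. Call it thin if it contains at most one point for each value of $F$.

We claim that every pair $(E_0,F_0)$ with $\phi_0=\phi_{E_0,F_0}\in L^2(\R;\varrho)$ lies in a thin set. Choose a rational $M$ with $\|\phi_0\|^2<M<2\|\phi_0\|^2$, and then $b$ with $\|2\phi_0\|_{(-\infty,b)}^2>2M$. If $U$ is a sufficiently small rectangle around $(E_0,F_0)$, continuity gives
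\[
 \|\phi_{E,F}+\phi_{E',F}\|^2>2M, \qquad (E,F),\,(E',F)\in U.
\]
For two different points of $\Gamma(U,M)$ this is impossible, because the corresponding eigenfunctions of $H_F$ are orthogonal. The claim follows.

Consequently, the set of $F>0$ for which $H_F$ has an eigenvalue is the union of the projections of countably many thin sets. Each projection is compact. A thin set is a compact graph over its projection and thus the graph of a continuous function. By Proposition~\ref{prop:nocurve}, its projection contains no interval. Baire's theorem shows that the positive fields without eigenvalues form a dense $G_\delta$ subset of $(0,\infty)$, and Theorem~\ref{thm:dim} completes the proof.
\end{proof}

\section{Point interactions and transmission conditions}\label{sec:ex}

It remains to verify Hypothesis~\ref{hyp:gaps}. A single irregular point $x_0$ per period suffices, provided that it is of one of the following two types.
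\begin{enumerate}
\item[(a)] The measure $\varsigma$ has a point mass $\beta=\varsigma(\{x_0\})\neq0$.
\item[(b)] Near $x_0$ we have $d\varsigma=p^{-1}dx$, the functions $p$ and $r$ have finite positive one-sided limits at $x_0$, and the numbers $a_\pm=\sqrt{(pr)(x_0\pm)}$ are different.
\end{enumerate}

For $\im(z)>0$ let $\psi_\pm$ be non-trivial solutions of $\tau u=zu$ which are square integrable near $\pm\infty$. They exist, are unique up to scalar multiples, and are linearly independent \cite[Corollary~5.5 and Lemma~5.7]{et}. The Weyl functions
\[
 m_+(z)=\frac{\psi_+^\qd(x_0+)}{\psi_+(x_0+)}, \qquad m_-(z)=-\frac{\psi_-^\qd(x_0)}{\psi_-(x_0)}
\]
are Herglotz--Nevanlinna functions. Indeed, the Lagrange identity gives
\begin{equation}\label{eq:herglotz}
 \im(m_+(z))\,|\psi_+(x_0+)|^2=\im(z)\,\|\psi_+\|_{(x_0,\infty)}^2,
\end{equation}
and similarly for $m_-$. We will detect gaps through a boundary phase, in the manner of the xi function of Gesztesy and Simon \cite{gs}.

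\begin{theorem}\label{thm:gaps}
Assume Hypothesis~\ref{hyp:coef} and either \textup{(a)} or \textup{(b)}. Then for all large $\Lambda$, the interval $[\Lambda,2\Lambda]$ contains an interval of length $c\sqrt\Lambda$ which is disjoint from $\sigma(H_0)$. In particular, Hypothesis~\ref{hyp:gaps} holds.
\end{theorem}

\begin{proof}
Let $\Delta(z)$ be half the trace of the monodromy matrix of $\tau u=zu$. If $\lam$ is real and $|\Delta(\lam)|>1$, the Floquet solutions yield an exponentially decaying Green function, so $\lam\notin\sigma(H_0)$. For $\im(z)>0$, uniqueness shows that $\psi_\pm$ are the two Floquet solutions, and their multipliers do not lie on the unit circle. In particular, $\Delta^2-1$ does not vanish identically. By \cite[Theorem~3.6]{et}, it is entire and bounded by $C\E^{C\sqrt{|z|}}$, so Jensen's formula shows that it has $O(\sqrt\Lambda)$ zeros in $[\Lambda,2\Lambda]$. Therefore it suffices to prove that the Lebesgue measure of
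\[
 S_\Lambda=\{t\in[1,2]\,|\,|\Delta(\Lambda t)|\ge1\}
\]
stays away from zero as $\Lambda\to\infty$.

If $|\Delta(\lam)|<1$, the monodromy matrix has two different non-real eigenvalues. Hence, as $z\to\lam$, suitable multiples of $\psi_\pm$ converge to linearly independent, complex conjugate solutions. The boundary values of $m_\pm$ at $\lam$ are thus non-real, and the jump conditions at $x_0$ give
\begin{equation}\label{eq:refl}
 \frac{1}{m_+}+\frac{1}{\overline{m_-}}=\beta \quad\text{in case (a)}, \qquad m_++\overline{m_-}=\chi(\{x_0\}) \quad\text{in case (b)}.
\end{equation}
In the two respective cases, define Herglotz--Nevanlinna functions by
\begin{align*}
 h_\Lambda(z)&=\beta-\frac{1}{m_+(\Lambda z)}-\frac{1}{m_-(\Lambda z)},\\
 h_\Lambda(z)&=\frac{\sqrt\Lambda}{\sqrt\Lambda+\chi(\{x_0\})-m_+(\Lambda z)}-\frac{\sqrt\Lambda}{\sqrt\Lambda+m_-(\Lambda z)}.
\end{align*}
By \eqref{eq:refl} we have $\arg h_\Lambda(t+\I0)=\pi/2$ for $t\in[1,2]\setminus S_\Lambda$, where arguments are taken in $[0,\pi]$.

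Lemma~\ref{lem:masym} shows that $h_\Lambda$ converges pointwise in the upper half-plane to
\[
 h(z)=\beta \qquad\text{or}\qquad h(z)=\frac{1}{1-\I a_+\sqrt z}-\frac{1}{1+\I a_-\sqrt z},
\]
respectively. On $[1,2]$ the real part of $h$ equals $\beta$ or $(1+a_+^2t)^{-1}-(1+a_-^2t)^{-1}$, so it is nonzero and of one sign. The bounded harmonic functions $\arg h_\Lambda$ are the Poisson integrals of their boundary values, which therefore converge weak-$*$ to those of $\arg h$. Hence
\[
 \int_1^2\Big(\arg h_\Lambda(t+\I0)-\frac\pi2\Big)dt\longrightarrow\int_1^2\Big(\arg h(t)-\frac\pi2\Big)dt\neq0.
\]
The left-hand side is bounded in modulus by $\pi/2$ times the measure of $S_\Lambda$, which proves the first claim. Hypothesis~\ref{hyp:gaps} follows upon taking $\Lambda=2^j$.
\end{proof}

\begin{corollary}
Let $\beta\in\R\setminus\{0\}$ and let $q$ be a real, $1$-periodic, locally integrable function. Then Theorems~\ref{thm:dim}, \ref{thm:pp} and~\ref{thm:sc} apply to $-d^2/dx^2+q(x)-Fx$ with the interface conditions in \eqref{eq:ladder}. In particular, the spectrum is pure point for all $F$ outside a set of Hausdorff dimension zero, and purely singular continuous for a dense $G_\delta$ set of $F$.
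\end{corollary}

By case (b), the same conclusions hold for the superlattice operator
\[
 -\frac{d}{dx}\frac{1}{m(x)}\frac{d}{dx}+q(x)-Fx
\]
whenever the effective mass $m$ is a non-constant, positive, $1$-periodic step function, however small its jumps. Choosing such a step function for $p=r$ instead gives periodic transmission conditions.

\appendix

\section{High energy asymptotics}

Here we prove two estimates of classical type (compare Bennewitz \cite{be}) in the form required above. Only Hypothesis~\ref{hyp:coef} is assumed.

\begin{lemma}\label{lem:weyl}
For $\lam\ge0$, the operator $H_0^{0,1}$ has at least $c\sqrt\lam-C$ eigenvalues in $[0,\lam]$.
\end{lemma}

\begin{proof}
Split an interval $J$ of length $h\le h_0$ into three equal parts. There is a real function $g$ with $\max|g|=1$, constant on each part and zero outside $J$, which is orthogonal to the two-dimensional space of solutions of $\tau u=0$. By variation of constants \cite[Proposition~3.3]{et}, the equation $\tau f=g$ has a solution supported in the closure of $J$.

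Integrate the second equation in \eqref{eq:system} over a part on which $|g|=1$, and apply \eqref{eq:local} on intervals of length $\eps h$ with $\eps\le1$. This gives
\[
 ch\le\sup\big(|f|+|f^\qd|\big)\le C\big((\eps h)^{-3/2}\|f\|+\eps h\big).
\]
Fixing a small $\eps$, we get $\|f\|\ge ch^{5/2}$ and thus $\|\tau f\|\le Ch^{-2}\|f\|$.

Now take $k$ such functions with disjoint supports in $(0,1)$ and $h=h_0/(2k)$. On their span we have $\|\tau f\|\le Ck^2\|f\|$, so $H_0^{0,1}$ has at least $k$ eigenvalues in $[-Ck^2,Ck^2]$. All its eigenvalues are simple. Only finitely many are negative, since $H_0^{0,1}$ is a finite-dimensional extension of a restriction of the semibounded operator $H_0$.
\end{proof}

\begin{lemma}\label{lem:masym}
Let $\im(z)>0$ and $\Lambda\to\infty$. In the notation of Section~\ref{sec:ex} we have $|m_\pm(\Lambda z)|\to\infty$. In case \textup{(b)} we even have $\Lambda^{-1/2}m_\pm(\Lambda z)\to\I a_\pm\sqrt z$.
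\end{lemma}

\begin{proof}
By symmetry we only treat $m_+$, and we normalize $\psi_+(x_0+)=1$. Suppose that $m_+(\Lambda z)$ is bounded along a sequence, and fix $T>0$. On the open interval $(x_0,x_0+T/\Lambda)$, the total variation of $\chi-\Lambda z\varrho$ stays bounded and that of $\varsigma$ tends to zero. By Gronwall's lemma $\psi_+^\qd$ is bounded there, and hence $\psi_+\to1$ uniformly. Now \eqref{eq:herglotz} gives $\liminf\im(m_+(\Lambda z))\ge cT\,\im(z)$ with $c$ independent of $T$, a contradiction.

In case (b), substitute $x=x_0+t/\sqrt\Lambda$ and divide the quasi-derivative by $\sqrt\Lambda$. On every interval $0<t<T$, the coefficients of the resulting system converge in total variation to those of $-p(x_0+)u''=zr(x_0+)u$. Its solutions $c_\Lambda$, $s_\Lambda$ with initial data $(1,0)$, $(0,1)$ therefore converge uniformly to the corresponding solutions $c_\infty$, $s_\infty$ of this equation. For $M_\Lambda=\Lambda^{-1/2}m_+(\Lambda z)$, identity \eqref{eq:herglotz} implies
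\[
 \im(z)\int_0^T|c_\Lambda+M_\Lambda s_\Lambda|^2dt\le C\,\im(M_\Lambda)
\]
with $C$ independent of $T$. Thus $M_\Lambda$ is bounded, and for each accumulation point $M$ the function $c_\infty+Ms_\infty$ is square integrable on $(0,\infty)$. This determines $M=\I a_+\sqrt z$.
\end{proof}

\end{document}
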